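\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\title{Homomorphic images of algebraic groups via the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Bader and Leibtag. These determine which connected algebraic groups over a local field of characteristic zero are minimal, and which have closed image under every continuous homomorphism. Both follow from one rescaling argument in the Lie algebra. A variant of the argument extends the first theorem to local fields of every characteristic.
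\end{abstract}

\maketitle

\section{Introduction}

The rational points of a linear algebraic group $\bfG$ over a local field $k$ form a locally compact group $\bfG(k)$. We consider two questions about this group. Can its topology be weakened, and can it have a homomorphic image that is not closed?

\begin{convention}
Topological groups and group topologies are Hausdorff. Algebraic groups are smooth and affine. They are written in boldface, and their groups of $k$-points in the corresponding Roman letters.
\end{convention}

A topological group is \emph{minimal} if no group topology on it is strictly weaker than the given one. Bader and Leibtag answered the first question as follows.

\begin{mthm}[{\cite[Theorem A]{BL}}]\label{thm:A}
For a connected algebraic group $\bfG$ over a local field $k$ of characteristic zero, minimality of $G=\bfG(k)$ is equivalent to compactness of its center $Z(G)$.
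\end{mthm}

A topological group is \emph{sealed} if every continuous homomorphism from it to a topological group has closed image. Their answer to the second question is the next theorem.

\begin{mthm}[{\cite[Theorem B]{BL}}]\label{thm:B}
Let $\bfG$ be a connected algebraic group over a local field $k$ of characteristic zero. Let $\bfU$ be its unipotent radical and $\bfG=\bfL\ltimes\bfU$ a Levi decomposition over $k$. These four conditions are equivalent.
\begin{enumerate}
\item $G$ is sealed.
\item $(\bfG/\bfN)(k)$ has compact center for every normal unipotent $k$-subgroup $\bfN$ of $\bfG$.
\item $Z(L)$ is compact (that is, $Z(\bfL)$ is anisotropic), and $\bfL$ fixes no element of $\bfU$ other than $e$.
\item $Z(L)$ is compact, and $\bfL$ fixes no non-zero vector of $\Lie(\bfU)$.
\end{enumerate}
\end{mthm}

We derive both theorems from the following observation. Suppose that $Z(G)$ is compact, and that $g_i\to\infty$ in $G$ while $f(g_i)$ converges for some continuous homomorphism $f$. Up to inverting the $g_i$, the operators $\Ad(g_i)$ are unbounded, so there are vectors $X_i\to0$ in the Lie algebra with $\Ad(g_i)X_i\to Y\neq0$. The elements $\exp(tX_i)$ tend to $e$, and their conjugates by $g_i$ tend to $\exp(tY)$. Hence $f$ kills $\exp(tY)$ for all $t\in k$. For injective $f$ this is absurd, which gives Theorem~\ref{thm:A}. In general it places a one-parameter unipotent subgroup in the kernel, and Theorem~\ref{thm:B} follows by induction.

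\subsection{Previous literature}
For connected real Lie groups, the link between minimality, compactness of the center and closedness of the adjoint group goes back to van Est \cite{vE}, Omori \cite{Om} and Goto \cite{Go}. Sealed connected groups were described by Mayer \cite{May}. Bader and Gelander \cite{BG} treated semisimple groups over all local fields, using the Cartan decomposition and Mautner's lemma.

The proof of Theorem~\ref{thm:A} in \cite{BL} passes successively through scalar actions on vector spaces, representations of tori, unipotent radicals, solvable groups, minimal parabolic subgroups and reductive groups. None of these steps is needed here. The proof of Theorem~\ref{thm:B} in \cite{BL} also analyzes the quotients of $p$-adic representations by invariant compact open subgroups. Our argument avoids these quotients, since it produces whole one-parameter subgroups in the kernel. From \cite{BL} we keep the two general lemmas of Section~\ref{sec:general} and the reduction of reductive groups to their simple factors. The proofs are included.

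The rescaling device is not new. It is a form of the Mautner phenomenon (see \cite[\S1]{BG}), and it is a standard source of unipotent elements in homogeneous dynamics; for a $p$-adic instance see Shapira and Zheng \cite[\S4]{SZ}. The closest use we know is by Leibtag \cite[\S4]{Le}, who rescales in the Lie algebra of the unipotent radical to find stabilizers of points in the weakly almost periodic compactification. Our contribution is to show that this one step, performed in the full Lie algebra, suffices for both theorems.

\subsection{A note on positive characteristic}
Bader and Leibtag suggest that their assumption on the characteristic may be unnecessary. For Theorem~\ref{thm:A} we confirm this, by using a Taylor polynomial in place of the exponential map.

\begin{mthm}\label{thm:C}
Theorem~\ref{thm:A} holds over every local field.
\end{mthm}

We make no claim about Theorem~\ref{thm:B} in positive characteristic.

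\subsection{Description of the paper}
Section~\ref{sec:baby} illustrates the method on the affine group of the line. Sections~\ref{sec:prelim} and~\ref{sec:general} collect standard facts. The main step is Proposition~\ref{prop:key} in Section~\ref{sec:key}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from it in Sections~\ref{sec:minimal} and~\ref{sec:sealed}. Section~\ref{sec:charp} proves Theorem~\ref{thm:C} and is not used elsewhere.

\section{Baby case}\label{sec:baby}

Let $G=k^*\ltimes k$, where $(a,b)$ is the map $z\mapsto az+b$. We check the well-known fact that $G$ is minimal. If it is not, there are a weaker group topology $\tau$ and a net $g_i=(a_i,b_i)$ that is $\tau$-convergent but leaves every compact subset of $G$. After passing to a subnet and possibly inverting, either $|a_i|\to\infty$ or $|b_i|\to\infty$. In these two cases we put, respectively,
\[
x_i=(1,a_i^{-1})\qquad\text{or}\qquad x_i=(1-b_i^{-1},0).
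\]
Then $x_i\to e$, so $g_ix_ig_i^{-1}\to e$ in $\tau$. But $g_ix_ig_i^{-1}$ equals $(1,1)$ in the first case and $(1-b_i^{-1},1)$ in the second. It therefore tends to $(1,1)\ne e$, a contradiction.

In the second case the $x_i$ are semisimple, although the limit of their conjugates is unipotent. This is why we shall rescale in the whole Lie algebra.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:charp}, $k$ is a local field of characteristic zero and $\bfG$ is a connected $k$-group. We fix a $k$-embedding $\bfG\le\GL_n$. Then $G$ is closed in $\GL_n(k)$, its Lie algebra $\fg$ is a subspace of $M_n(k)$, and $\Ad(g)X=gXg^{-1}$. We give $M_n(k)$ the operator norm associated with the maximum norm on $k^n$. This norm is submultiplicative, and every non-zero matrix has a scalar multiple of norm $1$.

\subsection{Algebraic groups over local fields}
Theorem~\ref{thm:A} uses three facts about $\bfG$. The first two hold in any characteristic.

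\begin{itemize}
\item[(A1)] $G$ is a $k$-analytic manifold, and each of its non-empty open subsets is Zariski dense in $\bfG$ \cite[I.2.5]{Mar}.
\item[(A2)] For a $k$-homomorphism $\rho\colon\bfG\to\bfH$, the subgroup $\rho(G)$ is closed in $H$, and $\rho\colon G\to\rho(G)$ is open. In characteristic zero this follows from the implicit function theorem. For the general case see \cite[Proposition 2.2]{BDL}.
\item[(A3)] The series $\exp X=\sum_m X^m/m!$ maps every sufficiently small neighborhood of $0$ in $\fg$ onto a neighborhood of $e$ in $G$ \cite[Chapter III]{Bou}.
\end{itemize}

By (A3), an element of $G$ acting trivially on $\fg$ centralizes a neighborhood of $e$. So by (A1), the kernel of $\Ad\colon G\to\GL(\fg)$ is $Z(G)$.

\begin{lemma}\label{lem:proper}
Let $\rho\colon\bfG\to\GL(W)$ be a $k$-representation whose kernel in $G$ is compact, and let $(g_i)$ be a net in $G$ with no convergent subnet. After passing to a subnet and possibly replacing every $g_i$ by $g_i^{-1}$, we have $\|\rho(g_i)\|\to\infty$.
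\end{lemma}

\begin{proof}
By (A2), $\rho\colon G\to\GL(W)$ is a proper map. Thus for each $R$ the set of $g\in G$ with $\|\rho(g)\|\le R$ and $\|\rho(g^{-1})\|\le R$ is compact. The net eventually leaves each of these sets.
\end{proof}

\subsection{The exponential map}
Over a $p$-adic field the exponential series does not converge everywhere, so we record the following.

\begin{lemma}\label{lem:exp}
The map $\exp$ is defined and continuous on a neighborhood of every nilpotent matrix $Y\in M_n(k)$.
\end{lemma}

\begin{proof}
There is $c\ge1$ with $|1/m!|\le c^m$ for all $m$: take $c=1$ if $k$ is Archimedean and $c=|p|^{-1}$ if $k$ is $p$-adic. Put $R=\|Y\|+1$. Since $Y^n=0$, the conditions $\|X\|<R$ and $\|X^n\|<(2c)^{-n}$ define a neighborhood of $Y$. For such $X$ and $m=qn+r$ with $0\le r<n$,
\[
\|X^m/m!\|\le c^m(2c)^{-qn}R^r\le(2cR)^n\,2^{-m}.
\]
So the series converges uniformly there.
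\end{proof}

\begin{definition}
A \emph{line} is a subgroup $\exp(kY)=\{\exp(tY):t\in k\}$, where $Y$ is a non-zero nilpotent matrix.
\end{definition}

The logarithm is a polynomial inverse to $\exp$ on nilpotent matrices. Hence a line is closed and isomorphic to $(k,+)$, and in particular it is not compact.

\subsection{Unipotent and reductive groups}
The following classical facts are needed only for Theorem~\ref{thm:B}. Write $\bfG=\bfL\ltimes\bfU$ as in that theorem, and let $\fu\subset\fg$ be the Lie algebra of $U$.

\begin{itemize}
\item[(B1)] The map $\exp\colon\Lie(\bfU)\to\bfU$ is a $\bfG$-equivariant $k$-isomorphism of varieties. It matches the $G$-invariant ideals of $\fu$ with the normal unipotent $k$-subgroups of $\bfG$, and it restricts to a group isomorphism between the centers of $\fu$ and $U$ \cite[I.1.3]{Mar}.
\item[(B2)] If $\bfN$ is a normal unipotent $k$-subgroup, then $\bfG/\bfN=\bfL\ltimes(\bfU/\bfN)$, and $(\bfG/\bfN)(k)\cong G/N$ as topological groups (\cite[15.7]{Bor} and (A2)).
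\item[(B3)] The $k$-representations of $\bfL$ are completely reducible. If $\bfL_1,\dots,\bfL_r$ are the almost $k$-simple factors of $\bfL$, then multiplication $Z(\bfL)^\circ\times\bfL_1\times\dots\times\bfL_r\to\bfL$ is an isogeny \cite[14.2, 22.10]{Bor}. On $k$-points its image has finite index, because $H^1(k,\mathbf F)$ is finite for every finite $k$-group $\mathbf F$ \cite[III.4]{Se}.
\item[(B4)] (Tits, Borel--Tits.) If $\bfG$ is almost $k$-simple, then $Z(G)$ is finite and every non-central closed normal subgroup of $G$ is cocompact \cite[I.1.5.6, I.2.3.1, I.2.3.6]{Mar}.
\end{itemize}

\section{Minimal and sealed groups}\label{sec:general}

The two lemmas of this section are well known; compare \cite[\S4]{BL}, \cite{DPS} and \cite{DU}.

\begin{lemma}\label{lem:center}
A second countable locally compact group $G$ whose center $Z$ is not compact is neither sealed nor minimal.
\end{lemma}

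\begin{proof}
Let $b\colon Z\to K$ be the Bohr compactification, a continuous injective homomorphism with dense image in a compact abelian group. It is not onto, since otherwise the open mapping theorem would make $Z$ compact. Its graph $\Delta$ is a closed central subgroup of $G\times K$, and
\[
f\colon G\to(G\times K)/\Delta,\qquad f(g)=(g,e)\Delta,
\]
is a continuous injective homomorphism. The preimage of $f(G)$ in $G\times K$ is $G\times b(Z)$, which is not closed. So $f(G)$ is not closed, and $G$ is not sealed. Locally compact subgroups are closed, so $f$ is not a homeomorphism onto its image, and $G$ is not minimal.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $N$ be a closed normal subgroup of a topological group $G$. Suppose that $G/N$ is sealed and that $f(N)$ is closed for every continuous homomorphism $f\colon G\to H$. Then $G$ is sealed. In particular, finite products of sealed groups are sealed.
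\end{lemma}

\begin{proof}
Given $f$, we may assume that $f(G)$ is dense in $H$. Then the closed subgroup $f(N)$ is normal in $H$. The induced homomorphism $G/N\to H/f(N)$ has closed image, and $f(G)$ is the preimage of this image in $H$.
\end{proof}

\section{Rigidity of conjugation}\label{sec:key}

\begin{prop}\label{prop:key}
Assume that $Z(G)$ is compact. Let $M$ be a closed normal subgroup of $G$, and let $f\colon G\to H$ be a continuous homomorphism to a topological group. If $M\cap\ker f$ contains no line, then $f|_M\colon M\to H$ is a closed map.
\end{prop}

\begin{proof}
Suppose that $C\subset M$ is closed and $f(C)$ is not. Choose a net $(g_i)$ in $C$ such that $f(g_i)$ converges to a point outside $f(C)$. This net has no convergent subnet. By Lemma~\ref{lem:proper}, after passing to a subnet and possibly inverting, we have
\[
g_i\in M,\qquad f(g_i)\to h\in H,\qquad\|\Ad(g_i)\|\to\infty.
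\]
Choose non-zero $X_i\in\fg$ at which $\Ad(g_i)$ attains its norm, scaled so that $Y_i=g_iX_ig_i^{-1}$ has norm $1$. Then $X_i\to0$, and along a further subnet $Y_i\to Y$ with $\|Y\|=1$. The matrices $Y_i$ and $X_i$ have the same characteristic polynomial, hence so do their limits $Y$ and $0$. Thus $Y$ is nilpotent.

Fix $t\in k$. By (A3), $x_i=\exp(tX_i)$ eventually lies in $G$, and $x_i\to e$. Consider the commutators
\[
c_i=g_ix_ig_i^{-1}x_i^{-1}=\exp(tY_i)\,x_i^{-1}.
\]
They lie in $M$, since $M$ is normal, and they converge to $\exp(tY)$ by Lemma~\ref{lem:exp}. Therefore $\exp(tY)\in M$, and
\[
f(\exp(tY))=\lim_i f(g_i)f(x_i)f(g_i)^{-1}f(x_i)^{-1}=hh^{-1}=e.
\]
As $t$ was arbitrary, $M\cap\ker f$ contains the line $\exp(kY)$.
\end{proof}

\section{Minimal algebraic groups}\label{sec:minimal}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $G$ is minimal, then $Z(G)$ is compact by Lemma~\ref{lem:center}. Conversely, assume that $Z(G)$ is compact, and let $\tau$ be a weaker group topology on $G$. By Proposition~\ref{prop:key} with $M=G$, the identity map $G\to(G,\tau)$ is closed. It is therefore a homeomorphism.
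\end{proof}

\section{Sealed algebraic groups}\label{sec:sealed}

\subsection{Sealed reductive groups}

\begin{prop}\label{prop:reductive}
If $\bfL$ is a connected reductive $k$-group and $Z(L)$ is compact, then $L$ is sealed.
\end{prop}

\begin{proof}
Suppose first that $\bfL$ is almost $k$-simple, and let $f$ be a continuous homomorphism on $L$. If $\ker f$ contains no line, then $f(L)$ is closed by Proposition~\ref{prop:key}. Otherwise $\ker f$ is infinite, hence cocompact by (B4), and $f(L)$ is compact.

In general, the first factor of $Z(\bfL)^\circ(k)\times L_1\times\dots\times L_r$ is compact and the others are sealed by the first case. The product is sealed by Lemma~\ref{lem:extension}. By (B3), any continuous homomorphic image of $L$ is a finite union of translates of a continuous homomorphic image of this product, so it is closed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
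Conditions (3) and (4) are equivalent by (B1). By (A1), $\Lie(\bfU)$ has a non-zero $\bfL$-fixed vector exactly when $\fu$ has a non-zero $L$-fixed vector, so we may work with $k$-points.

\medskip
\noindent$(1)\Rightarrow(2)$. By (B2), $(\bfG/\bfN)(k)$ is a quotient of $G$, so it is sealed. Its center is compact by Lemma~\ref{lem:center}.

\medskip
\noindent$(2)\Rightarrow(4)$. Taking $\bfN=\bfU$ shows that $Z(L)$ is compact. Suppose that $L$ fixes a non-zero $X\in\fu$. Let $\fn$ be the first term of the lower central series of $\fu$ that does not contain $X$, and let $\bfN$ be the corresponding normal subgroup of $\bfG$. The image of $X$ in $\fu/\fn$ is non-zero, central and fixed by $L$. It therefore generates a central line in $(\bfG/\bfN)(k)$, contrary to (2).

\medskip
\noindent$(4)\Rightarrow(1)$. We use induction on $\dim\bfU$. The case $\bfU=\{e\}$ is Proposition~\ref{prop:reductive}, so assume $\bfU\ne\{e\}$.

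First, $Z(G)$ is compact. Indeed, let $z=lu$ be central, with $l\in L$ and $u\in U$. Projecting to $L$ shows that $l\in Z(L)$. Then $u$ commutes with $L$, so $u=e$ by (3). Thus $Z(G)\subset Z(L)$.

Let $\fv$ be a minimal non-zero $G$-invariant subspace of the center of $\fu$. Let $\bfV$ be the corresponding normal subgroup of $\bfG$, so that $V=\exp\fv$. For a continuous homomorphism $f\colon G\to H$, the set
\[
\{Y\in\fv:\exp(kY)\subset\ker f\}
\]
is a $G$-invariant subspace of $\fv$, so it is $\fv$ or $0$. In the first case $f(V)$ is trivial. In the second, $V\cap\ker f$ contains no line, and $f(V)$ is closed by Proposition~\ref{prop:key}. So $f(V)$ is closed for every $f$.

By complete reducibility, the $L$-module $\fu/\fv$ embeds in $\fu$. Hence $\bfG/\bfV=\bfL\ltimes(\bfU/\bfV)$ satisfies (4), and $G/V\cong(\bfG/\bfV)(k)$ is sealed by induction. Lemma~\ref{lem:extension} now shows that $G$ is sealed. \qed

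\section{A note on positive characteristic}\label{sec:charp}

Now let $k$ be a non-Archimedean local field of any characteristic, with uniformizer $\pi$, and let $\bfG\le\GL_n$ be a connected $k$-group. Facts (A1) and (A2) and Lemmas~\ref{lem:proper} and~\ref{lem:center} remain available. We replace $\exp$ by an arbitrary analytic chart. Approximating a shrinking piece of a manifold by a Taylor polynomial before expanding it is again a device from homogeneous dynamics; see for example \cite{SY}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:center}, we need only show that $G$ is minimal when $Z(G)$ is compact. Parametrize a neighborhood of $e$ in $G$ by a power series
\[
\phi(x)=1+\sum_{|\alpha|\ge1}a_\alpha x^\alpha,\qquad a_\alpha\in M_n(k),\quad a_\alpha\to0,
\]
on the closed unit ball $B\subset k^d$. Let $W$ be the span of the $a_\alpha$. A linear form vanishes on $W$ if and only if it vanishes on $\phi(B)-1$, and by (A1) this holds if and only if it vanishes on $G-1$. So $W$ is the span of $G-1$. Conjugation therefore defines a $k$-representation $\rho$ of $\bfG$ on $W$, whose kernel in $G$ is $Z(G)$.

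Choose $D$ so that the $a_\alpha$ with $1\le|\alpha|\le D$ span $W$. Write $\phi=1+P+E$, where $P$ consists of the terms of degrees $1,\dots,D$. Then $E(x)\in W$ and $\|E(x)\|=O(\|x\|^{D+1})$.

Let $\tau$ be a weaker group topology on $G$, and suppose that the identity map $G\to(G,\tau)$ is not closed. As in Proposition~\ref{prop:key}, Lemma~\ref{lem:proper} gives a $\tau$-convergent net $(g_i)$ with $\|\rho(g_i)\|\to\infty$. For $t\in k$, let
\[
\nu_i(t)=\max_{1\le|\alpha|\le D}|t|^{|\alpha|}\,\|\rho(g_i)a_\alpha\|
\]
be the largest norm of a coefficient of the polynomial $x\mapsto\rho(g_i)P(tx)$. By the choice of $D$ we have $\|\rho(g_i)\|=O(\nu_i(1))$, so we may assume $\nu_i(1)>1$. Let $t_i$ be the first of $\pi,\pi^2,\dots$ with $\nu_i(t_i)\le1$. Then
\[
|\pi|^D<|\pi|^D\nu_i(t_i/\pi)\le\nu_i(t_i)\le1
\qquad\text{and}\qquad
|t_i|^D\nu_i(1)\le\nu_i(t_i)\le1.
\]
By the first chain of inequalities, the polynomials $\rho(g_i)P(t_ix)$ converge along a subnet to a non-zero polynomial $Q(x)$. By the second, $t_i\to0$ and $\|\rho(g_i)\|=O(|t_i|^{-D})$.

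Fix $x\in B$ with $Q(x)\ne0$, and put $x_i=\phi(t_ix)$, so that $x_i\to e$. Since $\|\rho(g_i)E(t_ix)\|=O(|t_i|)$,
\[
g_ix_ig_i^{-1}=1+\rho(g_i)P(t_ix)+\rho(g_i)E(t_ix)\longrightarrow1+Q(x).
\]
The limit has determinant $\lim_i\det x_i=1$, so it belongs to $G$, and it is not $e$. On the other hand $g_ix_ig_i^{-1}\to e$ in $\tau$, because $(g_i)$ is $\tau$-convergent. This contradicts the Hausdorff property of $\tau$. Hence the identity map is closed, and $G$ is minimal.
\end{proof}

\end{document}
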